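\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Low eccentricity momentum parameters for precessing binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum parameters of puncture initial data are commonly taken from 3.5 post-Newtonian (PN) formulas that balance the radial force at the initial time. We show that for precessing binaries this condition already fails at 2PN order. Within the PN dynamics from which the formulas are derived, it leaves a leading order eccentricity between $a_\perp^2/(2r^2)$ and $a_\perp^2/r^2$. Here $r$ is the separation and $a_\perp$ is the in-plane part of $\mathbf S_1/m_1+\mathbf S_2/m_2$. We derive closed-form momenta through 3.5PN order for arbitrary masses and spins, and prove that they lower this eccentricity from $O(M^2/r^2)$ to $O(M^4/r^4)$. They require neither an orbit integration nor an iteration. We also find a corrected separation that is free of spin-induced oscillations. With it the parameter-free eccentricity measure of Tichy and Marronetti applies to precessing orbits with the same accuracy. Our results concern the PN equations of motion and have not been tested in numerical relativity.
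\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave detectors now routinely observe merging black holes, and the waveform models used to interpret these signals rest on numerical simulations. Many simulations use the moving puncture approach~\cite{Campanelli,Baker} together with puncture initial data~\cite{Brandt}, in which the positions, momenta and spins of the holes are free parameters. Since radiation circularizes a binary~\cite{Peters}, one usually wants the momenta that give an inspiral without eccentricity.

Tichy and Marronetti~\cite{TM} start from a 2PN guess for these momenta. They measure the eccentricity in a short run with a parameter-free quantity $e_r$ and then adjust the tangential momentum. In this way they reach a few times $10^{-3}$, usually within three runs. Other iterations reach lower values~\cite{Pfeiffer,Buonanno,Purrer,Ramos}, and they can be shortened by learning from earlier simulations~\cite{Tommasini}. Every step costs a simulation, so the first guess matters.

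One way to obtain a guess is to integrate the PN equations inward from a large separation~\cite{Husa,Walther}. The spins precess during this integration, so their directions at the start of the simulation cannot be prescribed without a further iteration~\cite{Ramos,Pan}. Closed formulas avoid this problem. The best available ones are those of Healy {\it et al.}~\cite{Healy}, extended to 3.5PN order by Ramos-Buades {\it et al.}~\cite{Ramos} and by Ciarfella {\it et al.}~\cite{Ciarfella}. They use the Hamiltonian $H$ in ADMTT gauge and impose
\begin{equation}\label{standard}
\left.\frac{\partial H}{\partial r}\right|_{p_r=0}=0,\qquad
\frac{\partial H}{\partial p_r}=\dot r_{\rm rad},
\end{equation}
where $\dot r_{\rm rad}$ follows from the energy flux. We call this the standard prescription. A similar radial balance is used for precessing neutron stars~\cite{Kuan}.

When the spins are not aligned, however, spin-spin forces make the separation oscillate at twice the orbital frequency even without eccentricity. Hartl and Buonanno~\cite{Hartl} questioned initial conditions of the type~(\ref{standard}) for this reason. The oscillation was computed at leading (2PN) order by Racine {\it et al.}~\cite{Racine} and Buonanno {\it et al.}~\cite{Buonanno}, and a 2PN solution for eccentric orbits was given recently~\cite{Colin}. The corresponding non-eccentric orbits at the next order were left open in~\cite{Buonanno,Bohe}.

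Here we construct these orbits through 3.5PN order, which includes the next-to-leading spin-spin terms, the terms cubic in spin, and the precession of the spins and the orbital plane. Our 2PN terms can be inferred from~\cite{Racine,Buonanno}. To our knowledge the 3PN and 3.5PN terms are new. Together they lower the eccentricity of the standard prescription by two PN orders. As stressed in~\cite{TM}, puncture parameters are not exactly ADMTT variables. Like~\cite{Healy,Ramos,Ciarfella} we work with the PN dynamics, and we return to this point at the end.

We set $G=c=1$ and $M=m_1+m_2=1$. We write $X_A=m_A/M$, $\nu=X_1X_2$, $\mu=\nu M$ and $\Delta=X_1-X_2$. The label $B$ denotes the companion of hole $A$. Our expansion parameter is $\ep=r^{-1/2}$, so that relative order $\ep^n$ is $\frac n2$PN order.

The paper is organized as follows. Section~\ref{measure} introduces the eccentricity measure, and Sec.~\ref{evolution} gives the equations of motion. In Sec.~\ref{choosing} we derive the momentum parameters. In Sec.~\ref{reducing} we bound the resulting eccentricity and compare it with that of the standard prescription. Section~\ref{discussion} discusses the results.

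\section{Defining eccentricity for precessing orbits}
\label{measure}

The measure $e_r(t)$ of~\cite{TM} uses a window of length $T=2\pi r^{3/2}$ centered on $t$. One subtracts from the separation a straight line with the slope of the chord across the window. Then $e_r$ is the difference between the maximum and the minimum of what is left, divided by twice the mean separation. This measure responds to any oscillation, including the one forced by the spins. We therefore apply it to a corrected separation.

Let $\mathbf x=\mathbf x_1-\mathbf x_2=r\mathbf n$, and let $\mathbf p$ be the momentum of hole 1 in the center of mass frame. Let $\bm\ell$ be the unit vector along $\mathbf x\times\mathbf p$, and put $\bm\lambda=\bm\ell\times\mathbf n$. Then $\mathbf p=p_r\mathbf n+p_t\bm\lambda$, where $p_r<0$ points inward. We describe the spins $\mathbf a_A=\mathbf S_A/m_A$, with $|\mathbf a_A|\le X_A$, by
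\begin{equation}
z_A=\mathbf a_A\cdot(\mathbf n+i\bm\lambda),\qquad s_A=\mathbf a_A\cdot\bm\ell .
\end{equation}
We will need the combinations
\begin{equation}\label{notation}
\begin{aligned}
z&=z_1+z_2, & y&=z_1-z_2, & z_*&=X_2z_1+X_1z_2, & w&=s_2z_1-s_1z_2,\\
s&=s_1+s_2, & s_*&=X_2s_1+X_1s_2, & \sigma&=2s-\tfrac12s_*, & I&=\im(\bar zz_*).
\end{aligned}
\end{equation}
They obey
\begin{equation}\label{identities}
z_*=\tfrac12(z-\Delta y),\qquad sz_*=s_*z-\Delta w,\qquad I=\Delta\,\im(\bar z_1z_2).
\end{equation}
Note that $|z|=a_\perp$. We say that a monomial has weight $m$ if it is multiplied by $e^{im\varphi}$ under $z_A\to e^{i\varphi}z_A$. Along the orbit it oscillates at about $|m|$ times the orbital frequency.

The corrected separation is
\begin{equation}\label{rtilde}
\tilde r=r\left\{1+\re\left[\frac{z^2}{4r^2}
+\frac{(88\nu-105)z^2+78\Delta zy+(27-28\nu)y^2}{192\,r^3}
-\frac{s\,zz_*}{8\,r^{7/2}}\right]\right\},
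\end{equation}
and $\tilde e_r$ denotes the measure of~\cite{TM} applied to $\tilde r(t)$. The correction contains only weights $\pm2$, so it does not remove the oscillation at the orbital frequency that constitutes eccentricity. It has no free parameters, and it vanishes for aligned spins. We derive it in Sec.~\ref{finding}. In Sec.~\ref{reducing} we show that on a non-eccentric orbit
\begin{equation}\label{floor}
e_r=\frac{a_\perp^2}{4r^2}+O(r^{-3}),\qquad \tilde e_r=O(r^{-4}).
\end{equation}

\section{Post-Newtonian evolutions}
\label{evolution}

\subsection{The Hamiltonian}

We use the 3.5PN center of mass Hamiltonian in ADMTT gauge~\cite{SJ}, as in~\cite{Ciarfella}. In terms of
\begin{equation}
K=\frac{p_t}{\mu\ep},\qquad P=\frac{p_r}{\mu\ep},\qquad \mathbf k=P\mathbf n+K\bm\lambda,
\end{equation}
we write it as $H=\mu\ep^2h$. Newtonian circular orbits have $K=1$ and $P=0$.

The next-to-leading spin-spin terms~\cite{SHS1,SHS2} contribute $\ep^6(h_{11}+h_{22}+h_{12})$ to $h$. With $z_A=a_{An}+ia_{A\lambda}$, and up to terms of order $P^2$, they are
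\begin{align}
h_{11}={}&K^2\left[\tfrac14X_2^2a_{1\lambda}^2+\left(\tfrac94X_1-\tfrac38X_2^2\right)a_{1n}^2-\tfrac34X_1\mathbf a_1^2\right]
-KP\left(\tfrac14X_2^2+\tfrac32\nu\right)a_{1n}a_{1\lambda}\nonumber\\
&+\left(\tfrac52X_1+3X_2\right)\mathbf a_1^2-\left(\tfrac92X_1+7X_2\right)a_{1n}^2,\\
h_{12}={}&K^2\left[\tfrac\nu4(6a_{1n}a_{2n}-a_{1\lambda}a_{2\lambda}-\mathbf a_1\cdot\mathbf a_2)-\tfrac34(2+\nu)s_1s_2\right]
+6(\mathbf a_1\cdot\mathbf a_2-2a_{1n}a_{2n})\nonumber\\
&-KP\left[\left(\tfrac{13}4\nu+\tfrac32X_2^2\right)a_{1n}a_{2\lambda}+\left(\tfrac{13}4\nu+\tfrac32X_1^2\right)a_{2n}a_{1\lambda}\right],
\end{align}
and $h_{22}$ follows by exchanging labels. The cubic terms~\cite{HS,LS} contribute $\ep^7h_{\rm cub}$, where
\begin{align}
h_{\rm cub}={}&(\mathbf a_1^2-5a_{1n}^2)\,K\left[\left(X_1+\tfrac14X_2\right)s_1+\left(\tfrac94X_1+\tfrac32X_2\right)s_2\right]
+\left(\tfrac92X_1+\tfrac32X_2\right)a_{1n}\,\mathbf a_2\cdot(\mathbf a_1\times\mathbf k)\nonumber\\
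&+\tfrac32X_2\,\mathbf n\cdot(\mathbf a_1\times\mathbf a_2)\,(\mathbf a_1\cdot\mathbf k-5a_{1n}P)+(1\leftrightarrow2).
\end{align}
Here $\mathbf a_2\cdot(\mathbf a_1\times\mathbf k)=K\re w-P\im w$ and $\mathbf n\cdot(\mathbf a_1\times\mathbf a_2)=\im w$.

Sorting these terms by weight and adding the lower orders gives
\begin{align}
h={}&\tfrac12\mathbf k^2-1+\ep^2\left[\tfrac18(3\nu-1)\mathbf k^4-\tfrac12(3+\nu)\mathbf k^2-\tfrac12\nu P^2+\tfrac12\right]
+\ep^3K\sigma+\ep^4\left[\tfrac34\re z^2+\tfrac14|z|^2-\tfrac12s^2\right]\nonumber\\
&+\ep^6\left[\re(K^2\mathcal A+\mathcal B)+KPN_6\right]+\ep^7\left[K\re\mathcal T+PN_7\right]+h_{\rm rest},\label{ham}
\end{align}
with $N_6=\im\mathcal C+\frac34I$, $N_7=\re Y\,\im w$, and
\begin{equation}\label{forms}
\begin{aligned}
\mathcal A&=\tfrac1{64}\left[(13+24\nu)z^2+46\Delta zy+(13-4\nu)y^2\right], &
\mathcal B&=\tfrac1{16}\left[-47z^2+10\Delta zy+y^2\right],\\
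\mathcal C&=\tfrac1{32}\left[-(7+24\nu)z^2+2\Delta zy+(5+4\nu)y^2\right], &
Y&=\tfrac32\Delta z-6y,\\
\mathcal T&=\left(\tfrac{15}8s_*-\tfrac52s\right)z^2-\left(\tfrac34\Delta z+2y\right)w .
\end{aligned}
\end{equation}
The remainder $h_{\rm rest}$ is a polynomial made of three kinds of terms:
\begin{itemize}
\item spin-independent terms of order $\ep^4$ and $\ep^6$, even in $P$;
\item spin-orbit terms of order $\ep^5$ and $\ep^7$, even in $P$, linear in $s_A$ and independent of $z_A$;
\item terms of order $\ep^6$ and $\ep^7$ that either are $O(P^2)$, or are independent of $P$ and have weight zero.
\end{itemize}
We keep $h_{\rm rest}$ throughout, but its coefficients will not enter our corrections. All terms of $h$ have even weight, since $H$ is invariant under $(\mathbf x,\mathbf p)\to(-\mathbf x,-\mathbf p)$.

\subsection{Equations of motion}

We include radiation reaction by the flux-driven force $-\ep^3\rho\,\mathbf p$ of~\cite{BCD}, which leads to the inspiral rate used in~\cite{Healy,Ramos,Ciarfella}. We only need that
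\begin{equation}
\rho=\ep^5\rho_5+\ep^7\rho_7+\ep^8\rho_8+\ep^9\rho_9+O(\ep^{10}).
\end{equation}
The $\rho_n$ are smooth in $(K,P)$ near $(1,0)$ and are polynomials of even weight in the spins. The first two do not depend on the spins, and $\rho_5(1,0)=32\nu/5$.

The variables $r$ and $p_r$ are a canonical pair. With $\mathbf L=\mathbf x\times\mathbf p$, the other equations are
\begin{equation}
\dot{\mathbf a}_A=\frac{X_B}{\mu}\frac{\partial H}{\partial\mathbf a_A}\times\mathbf a_A,\qquad
\dot{\mathbf L}=\sum_A\mathbf a_A\times\frac{\partial H}{\partial\mathbf a_A}-\ep^3\rho\,\mathbf L .
\end{equation}
The angular velocity of the triad $(\mathbf n,\bm\lambda,\bm\ell)$ has the component $\partial H/\partial L$ along $\bm\ell$. Its other two components are fixed by the equation for $\mathbf L$. We project on the triad and let a prime denote $d/d\tau$, where $d\tau=\ep^3dt$. With subscripts on $h$ denoting partial derivatives, the result is
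\begin{align}
\ep'&=-\tfrac12\ep V,\qquad K'=-\tfrac12KV+\Theta-\rho K,\qquad P'=\Phi+\tfrac12PV-\rho P,\label{orbit}\\
z_A'&=-i\left(h_K-X_Bh_{s_A}/\ep\right)z_A-is_A\left(X_Bg_A/\ep-W\right),\qquad
s_A'=\im\left[\left(X_B\bar g_A/\ep-\bar W\right)z_A\right].\label{spin}
\end{align}
Here
\begin{equation}
\begin{gathered}
V=h_P=\dot r/\ep,\qquad \Phi=h+\tfrac12(\ep h_\ep+Kh_K-Ph_P),\qquad g_A=2\,\partial h/\partial\bar z_A,\\
\Theta=\sum_A\im(\bar z_Ag_A),\qquad W=K^{-1}\sum_A(z_Ah_{s_A}-s_Ag_A).
\end{gathered}
\end{equation}
These equations are exact for our model. Note that $\partial H/\partial r=-\mu\ep^4\Phi$, and that terms of weight zero do not contribute to the torque $\Theta$.

\section{Choosing the momentum parameters}
\label{choosing}

\subsection{Non-eccentric orbits}
\label{manifold}

On a non-eccentric orbit the momenta have no oscillation of their own. They are functions $K=\hat K$ and $P=\hat P$ of the separation and the spins, and they contain only even harmonics of the orbital phase. We find them from the invariance equations of slow manifold theory~\cite{Fenichel},
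\begin{equation}\label{invariance}
D\hat K=-\tfrac12\hat KV+\Theta-\rho\hat K,\qquad
D\hat P=\Phi+\tfrac12\hat PV-\rho\hat P,\qquad
D=-\tfrac12\ep V\partial_\ep+D_s .
\end{equation}
Here $D_s$ is the derivative along the spin flow~(\ref{spin}), and everything is evaluated at $(\hat K,\hat P)$.

We claim that Eqs.~(\ref{invariance}), taken up to terms $O(\ep^{10})$, have exactly one solution of the form
\begin{equation}\label{series}
\hat K=1+\sum_{n=1}^9\ep^n\hat K_n,\qquad \hat P=\sum_{n=1}^9\ep^n\hat P_n,
\end{equation}
with coefficients that are polynomials of even weight in the spins.

To see this, note that at $\ep=0$ we have $V=P$, $\Phi=K^2-1$ and $\Theta=0$. At the point $(K,P)=(1,0)$ the operator $D_s$ then reduces to $\partial_0$, defined by $\partial_0z_A=-iz_A$ and $\partial_0s_A=0$. Hence at order $\ep^n$ the expressions
\begin{equation}
\partial_0\hat K_n+\tfrac12\hat P_n,\qquad \partial_0\hat P_n-2\hat K_n
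\end{equation}
must equal polynomials of even weight that are built from lower orders. On weight $m$ we have $\partial_0=-im$, so this linear system has determinant $1-m^2$. This is nonzero for even $m$, and the claim follows by induction.

We define the instantaneous eccentricity of a state by
\begin{equation}\label{edef}
e=|\xi|,\qquad \xi=2(K-\hat K)+i(P-\hat P).
\end{equation}
For Newtonian orbits this is the usual eccentricity to first order in $e$. In Sec.~\ref{reducing} we show that it is the quantity measured by $\tilde e_r$.

\subsection{Finding the momentum parameters}
\label{finding}

We now solve Eqs.~(\ref{invariance}) through order $\ep^7$. Let $K_c$ be the standard value, defined by $\Phi=0$ at $P=0$. From Eq.~(\ref{ham}),
\begin{equation}\label{Kc}
K_c=1+2\ep^2-\tfrac32\sigma\ep^3-\ep^4\left[\tfrac98\re z^2+\tfrac38|z|^2-\tfrac34s^2\right]
+\ep^6\re k_6+\ep^7\re k_7+\dots,
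\end{equation}
where
\begin{equation}
k_6=\tfrac9{16}(3\nu-7)z^2-\tfrac52\mathcal A-2\mathcal B,\qquad k_7=-\tfrac52\mathcal T .
\end{equation}
Here we used that $\partial\Phi/\partial K=2+(3\nu-7)\ep^2+O(\ep^4)$ at $K_c$. The $\ep^3$ term of this derivative cancels. Through order $\ep^7$, the dots in Eq.~(\ref{Kc}) stand for spin-independent terms, terms $\ep^5s_A$, and weight zero terms of order $\ep^6$ and $\ep^7$.

The first three orders of Eqs.~(\ref{invariance}) give $\hat K=K_c+O(\ep^4)$ and $\hat P=O(\ep^4)$. This is enough to evaluate the spin flow. Put $\gamma_A=2-\frac12X_B$ and $\zeta=\sum_A\gamma_Az_A=2z-\frac12z_*$. Then
\begin{equation}
\begin{aligned}
h_K&=1+\tfrac12(\nu-3)\ep^2-\tfrac12\sigma\ep^3+O(\ep^4), & h_{s_A}&=\gamma_A\ep^3-s\ep^4+O(\ep^5),\\
g_A&=\tfrac12\ep^4(z+3\bar z)+O(\ep^6), & W&=\ep^3\zeta-3\ep^4s\,\re z+O(\ep^5).
\end{aligned}
\end{equation}
We insert these in Eq.~(\ref{spin}) and expand $D_s=\partial_0+\ep^2\partial_2+\ep^3\partial_3+\ep^4\partial_4+\dots$. We find $\partial_2s_A=0$ and
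\begin{equation}\label{flow}
\begin{aligned}
\partial_2z&=\tfrac{3i}2(z+z_*), &
\partial_3z&=i\left[3sz-\tfrac34s_*z-\tfrac32sz_*-\tfrac32s_*\bar z\right],\\
\partial_3s&=\tfrac32\im zz_*, &
\partial_3\sigma&=\tfrac34\left[I+3\im zz_*+\nu\im z^2\right],\\
&&\partial_4\sigma&=\tfrac34s\left[4\im z^2-\im zz_*-I\right].
\end{aligned}
\end{equation}
Since $D_ss_A=O(\ep^3)$, and since $D_s$ is $O(\ep^2)$ on weight zero, the dots in Eq.~(\ref{Kc}) contribute to $D_sK_c$ only at order $\ep^8$.

Write $\hat K=K_c+\delta$. The quantities $\delta$, $\hat P$ and $V$ are all $O(\ep^4)$, so their products are $O(\ep^8)$. Up to terms of that order, Eqs.~(\ref{invariance}) become the linear system
\begin{align}
D_s\hat P&=\left[2+(3\nu-7)\ep^2\right]\delta,\label{lin1}\\
\tfrac12\left(1-2\ep^2+3\sigma\ep^3\right)V+D_s(K_c+\delta)
&=-2\,\im\left[\tfrac34\ep^4z^2+\ep^6(\mathcal A+\mathcal B)+\ep^7\mathcal T\right]-\rho K_c,\label{lin2}\\
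V&=\left[1-\tfrac12(7+\nu)\ep^2\right]\hat P+\ep^6N_6+\ep^7N_7.\label{lin3}
\end{align}
The bracket multiplying $V$ in Eq.~(\ref{lin2}) is $\hat K-\ep\,\partial_\ep\hat K$.

The source $\rho K_c$ does not depend on the spins through order $\ep^7$. It therefore leaves $\delta$ unchanged, and adds to $V$ the usual inspiral rate
\begin{equation}
V_{\rm rad}=\dot r_{\rm rad}/\ep=-\frac{2\rho K_c}{1-2\ep^2}=-\tfrac{64}5\nu\ep^5+O(\ep^7),
\end{equation}
which we truncate after $\ep^7$.

The other sources have orders $n=4,6,7$. The coefficients $\delta_n$ and $P_n$ that they produce in $\delta$ and $\hat P$ obey
\begin{equation}
\partial_0P_n-2\delta_n=U_n,\qquad \tfrac12P_n+\partial_0\delta_n=Z_n .
\end{equation}
The right hand sides have the form $U_n=\re\mathcal U+U^0$ and $Z_n=\im\mathcal Z+Z^0$, where $\mathcal U,\mathcal Z$ have weight 2 and $U^0,Z^0$ have weight 0. The solution is
\begin{equation}\label{solve}
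P_n=-\tfrac23\im(\mathcal U+\mathcal Z)+2Z^0,\qquad
\delta_n=\re\left(\tfrac16\mathcal U+\tfrac23\mathcal Z\right)-\tfrac12U^0 .
\end{equation}

At order $\ep^4$ we have $U_4=0$ and $Z_4=(\frac94-\frac32)\im z^2$. Thus $P_4=-\frac12\im z^2$ and $\delta_4=\frac12\re z^2$. The spin-dependent part of $\hat K_4$ is then $-\frac58\re z^2-\frac38|z|^2+\frac34s^2$, and Eq.~(\ref{flow}) gives
\begin{equation}
\partial_2\hat K_4=\tfrac{15}8\im(z^2+zz_*)+\tfrac98I,\qquad
\partial_3\hat K_4=\im\left[\left(\tfrac{15}4s+\tfrac3{16}s_*\right)z^2+\tfrac38szz_*\right]-\tfrac98sI .
\end{equation}

At order $\ep^6$, using Eqs.~(\ref{identities}) and~(\ref{forms}), we obtain
\begin{align}
U_6&=(3\nu-7)\delta_4-\partial_2P_4=\re\left[\tfrac14(6\nu-5)z^2-\tfrac34\Delta zy\right],\\
Z_6&=\tfrac14(11+\nu)P_4-\tfrac12N_6-2\im(k_6+\mathcal A+\mathcal B)-\partial_2\hat K_4+\tfrac32\partial_3\sigma\nonumber\\
&=\im\left[\tfrac18(37-19\nu)z^2+\tfrac32zz_*+3\mathcal A+2\mathcal B-\tfrac12\mathcal C\right]-\tfrac38I\nonumber\\
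&=\im\left[\tfrac7{32}(1-4\nu)z^2+\tfrac{21}8\Delta zy+\tfrac1{32}(21-8\nu)y^2\right]-\tfrac38I .
\end{align}

At order $\ep^7$ we use $N_7=\frac12\im(Yw)+\frac12\im(\bar Yw)$ and obtain
\begin{align}
U_7&=-\partial_3P_4=\re\left[\left(3s-\tfrac94s_*\right)z^2+\tfrac32\Delta zw\right]-\tfrac32s_*|z|^2,\\
Z_7&=-\tfrac32\sigma P_4-\tfrac12N_7+3\im\mathcal T-\partial_3\hat K_4+\tfrac32\partial_4\sigma\nonumber\\
&=\im\left[\left(\tfrac{57}{16}s_*-\tfrac{21}4s\right)z^2-\tfrac98(\Delta z+4y)w\right]-\tfrac14\im(\bar Yw).
\end{align}

Equation~(\ref{solve}) now yields our main result. Let $p_t^c=\mu\ep K_c$ be the standard tangential momentum~\cite{Ciarfella}. The non-eccentric momenta are
\begin{equation}\label{momenta}
\boxed{\begin{aligned}
p_t&=p_t^c+\frac{\mu}{\sqrt r}\left(\frac{\delta_4}{r^2}+\frac{\delta_6}{r^3}+\frac{\delta_7}{r^{7/2}}\right),\\
p_r&=\mu\left(1+\frac{7+\nu}{2r}\right)\dot r_{\rm rad}+\frac{\mu}{\sqrt r}\left(\frac{P_4}{r^2}+\frac{P_6}{r^3}+\frac{P_7}{r^{7/2}}\right),
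\end{aligned}}
\end{equation}
with
\begin{align}
\delta_4&=\tfrac12\re z^2,\qquad P_4=-\tfrac12\im z^2,\label{c4}\\
\delta_6&=\tfrac1{48}\re\left[-(3+16\nu)z^2+78\Delta zy+(21-8\nu)y^2\right],\\
P_6&=\tfrac1{48}\im\left[(33-20\nu)z^2-60\Delta zy-(21-8\nu)y^2\right]-\tfrac34I,\\
\delta_7&=\re\left[(2s_*-3s)z^2-\left(3y+\tfrac12\Delta z\right)w\right]+\tfrac34s_*|z|^2,\\
P_7&=\im\left[\left(\tfrac32s-\tfrac78s_*\right)z^2+\left(3y+3\bar y-\tfrac14\Delta z-\tfrac34\Delta\bar z\right)w\right].\label{c7}
\end{align}
All spin components are taken at the initial time. For aligned spins the corrections vanish.

When we insert $\hat P$ in Eq.~(\ref{lin3}), the weight zero spin terms cancel. We find $V=V_{\rm rad}+V_{\rm spin}+O(\ep^8)$ with
\begin{equation}\label{Vspin}
V_{\rm spin}=\im\Big\{-\tfrac12\ep^4z^2+\tfrac1{96}\ep^6\left[(213-88\nu)z^2-114\Delta zy+(28\nu-27)y^2\right]
+\ep^7\left[\left(\tfrac32s-\tfrac38s_*\right)z^2-\tfrac12szz_*\right]\Big\}.
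\end{equation}
An existing implementation of Eq.~(\ref{standard}) thus needs two changes. One adds $\mu\ep\delta$ to $p_t$, and one replaces $\dot r_{\rm rad}$ by $\dot r_{\rm rad}+\ep V_{\rm spin}$.

Finally, put $\tilde r=r(1+\re R)$ with $R=\ep^4R_4+\ep^6R_6+\ep^7R_7$ of weight 2. Since $(\ln r)'=V$, we have
\begin{equation}\label{smooth}
(\ln\tilde r)'=V_{\rm rad}+O(\ep^8)
\end{equation}
on a non-eccentric orbit if $V_{\rm spin}+D_s\re R=O(\ep^8)$. Let $\mathcal V_n$ be the coefficient of $\ep^n$ inside the braces of Eq.~(\ref{Vspin}). By Eq.~(\ref{flow}) this condition reads
\begin{equation}
2R_4=-\mathcal V_4,\qquad 2R_6=\tfrac34(z^2+zz_*)-\mathcal V_6,\qquad
2R_7=\left(\tfrac32s-\tfrac38s_*\right)z^2-\tfrac34szz_*-\mathcal V_7 .
\end{equation}
These are the coefficients given in Eq.~(\ref{rtilde}).

\subsection{Checks}

At leading order Eq.~(\ref{rtilde}) gives $r-\tilde r=[(\im z)^2-(\re z)^2]/(4r)$. This agrees with Eq.~(44) of~\cite{Buonanno}.

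In the limit $X_2\to0$ the non-eccentric orbits must be the Kerr geodesics of constant Boyer-Lindquist radius $r_{\rm BL}$. To first order in $M$, the Kerr 3-metric is conformally flat when $r_{\rm BL}-M$ is used as the radial oblate spheroidal coordinate (compare~\cite{VS}). In ADMTT coordinates we therefore have
\begin{equation}
r_{\rm BL}=r+1+\frac1{4r}-\frac{\mathbf a_1^2-a_{1n}^2}{2r}+O(r^{-3}).
\end{equation}
So the oscillation of $r$ must be $-\re z^2/(4r)$, with no 3PN or 3.5PN correction. In this limit $y=z$, $z_*=0$, $\Delta=1$ and $\nu=0$. Both corrections in Eq.~(\ref{rtilde}) do vanish, the first because $-105+78+27=0$.

For general masses, $H$ must be conserved when $\rho=0$. On our solution, and up to terms like those omitted in Eq.~(\ref{Kc}),
\begin{align}
h={}&-\tfrac12+\tfrac18(7-\nu)\ep^2-\tfrac12\sigma\ep^3+\tfrac18\ep^4\left(\re z^2-|z|^2+2s^2\right)\nonumber\\
&+\tfrac1{384}\ep^6\re\left[(184\nu-165)z^2-30\Delta zy+(27-28\nu)y^2\right]
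+\ep^7\re\left[\left(\tfrac{11}8s-\tfrac{31}{32}s_*\right)z^2+\tfrac58\Delta zw\right].
\end{align}
Conservation of $\ep^2h$ requires
\begin{equation}
\tfrac12\left[1-\tfrac12(7-\nu)\ep^2+\tfrac52\sigma\ep^3\right]V_{\rm spin}+D_sh=O(\ep^8).
\end{equation}
Substituting Eqs.~(\ref{flow}) and~(\ref{Vspin}) shows that this holds term by term.

\section{Reducing the eccentricity}
\label{reducing}

We now show that $e$ stays small and that $\tilde e_r$ measures it. Consider a solution of Eqs.~(\ref{orbit}) and~(\ref{spin}) that starts at a sufficiently small $\ep=\ep_0$ with eccentricity $e_0=O(\ep_0^4)$. Fix any $\tau_1>0$. For $0\le\tau\le\tau_1/\ep_0^2$, which is the time scale of spin precession, we claim that
\begin{equation}\label{bound}
e\le C\,(e_0+\ep_0^8),\qquad \tilde e_r=e+O(\ep_0^2e+\ep_0^8).
\end{equation}
The constants depend on $\tau_1$, but are uniform in the mass ratio and the spins.

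To prove this we differentiate $\xi$ along the solution. At $\xi=0$ the result is $O(\ep^{10})$, by Sec.~\ref{manifold}. The right hand sides for $K$ and $P$ in Eq.~(\ref{orbit}) equal $-KP/2$ and $K^2-1+P^2/2$ up to $O(\ep^2)$, and so do their derivatives with respect to $(K,P)$. The derivatives of $D\hat K$ and $D\hat P$ with respect to $(K,P)$ are $O(\ep^2)$, because $\hat K-1$ and $\hat P$ are. Taylor's theorem then gives
\begin{equation}\label{xi}
\xi'=i\xi+O(\ep^2e+e^2+\ep^{10}).
\end{equation}
The error is uniform because $|\mathbf a_A|$ is conserved, so that the masses and spins range over a compact set.

As long as $e\le\ep_0^3$ and $\ep\le2\ep_0$, we have $V=O(\ep_0^3)$. Then $\ep$ changes only by a fraction $O(\ep_0)$ over the whole interval. Equation~(\ref{xi}) gives $|(\xi\exp(-i\tau))'|\le C_1(\ep_0^2e+\ep_0^{10})$, and Gronwall's inequality yields
\begin{equation}
e\le\left(e_0+C_1\tau_1\ep_0^8\right)\exp(C_1\tau_1).
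\end{equation}
For small $\ep_0$ this is below $\ep_0^3$, so both assumptions persist. This proves the first claim.

For the second claim, consider one window of length $T$, with center $\tau_c$. Within it $\ep$ changes by a fraction $O(\ep^4)$, so $\tau$ is linear in $t$ and advances by $2\pi$, both up to $O(\ep^4)$. By Eq.~(\ref{xi}), $\xi=\xi(\tau_c)\exp[i(\tau-\tau_c)]+O(\ep^2e+\ep^{10})$. For $\xi\neq0$, Eq.~(\ref{smooth}) becomes
\begin{equation}
(\ln\tilde r)'=V_{\rm rad}+\im\xi+O(\ep^2e+\ep^8).
\end{equation}
Integrating, we find for some phase $\psi$
\begin{equation}
\tilde r(\tau)={\rm const}\times\left[1+V_{\rm rad}\,(\tau-\tau_c)-e\cos(\tau+\psi)+O(\ep^2e+\ep^8)\right].
\end{equation}
The cosine has equal values at the two ends of the window, so the chord removes just the linear term. Half the range of the rest is $e$, up to the stated error. This proves the second claim. For $e=O(\ep^8)$ the same argument applied to $r=\tilde r[1-\frac14\ep^4\re z^2+O(\ep^6)]$ gives Eq.~(\ref{floor}).

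We can now compare the two sets of initial data. The momenta~(\ref{momenta}) agree with $(\hat K,\hat P)$ through order $\ep^7$, so $e_0=O(\ep^8)$. By Eq.~(\ref{bound}),
\begin{equation}\label{new}
e=O(M^4/r^4),\qquad \tilde e_r=O(M^4/r^4)
\end{equation}
throughout the interval. This is the best order that 3.5PN input allows, since 4PN terms in $H$ shift $\hat K$ at order $\ep^8$.

The standard prescription has $K=K_c$ and $V=V_{\rm rad}$, up to $O(\ep^8)$. Hence
\begin{equation}
\xi=-2\delta-i\left[1+\tfrac12(7+\nu)\ep^2\right]V_{\rm spin}+O(\ep^8).
\end{equation}
Let $\phi=\arg z$ be the angle between $\mathbf n$ and the in-plane part of $\mathbf a_1+\mathbf a_2$. Then over the first orbits both $e$ and $\tilde e_r$ equal
\begin{equation}\label{old}
e_{\rm std}=\frac{a_\perp^2}{r^2}\sqrt{1-\tfrac34\sin^22\phi}+O(M^3/r^3).
\end{equation}
No choice of the initial orbital phase removes this term, and neither does adding higher PN orders to $H$ in Eq.~(\ref{standard}). It is two to four times larger than the forced oscillation~(\ref{floor}) that causes it. If only the leading corrections~(\ref{c4}) are applied, an eccentricity $(4\delta_6^2+P_6^2)^{1/2}\ep^6+O(\ep^7)$ remains. The higher terms are therefore needed for Eq.~(\ref{new}).

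\begin{table}
\begin{tabular}{c|c|c|r|r|r|c}
$m_1/m_2$ & $\mathbf S_1/m_1^2$ & $\mathbf S_2/m_2^2$ & $10^4\delta_4\ep^4$ & $10^4\delta_6\ep^6$ & $10^4\delta_7\ep^7$ & $10^3e_{\rm std}$\\
\hline
1 & $0.8\,\mathbf n$ & $0.8\,\mathbf n$ & 22.22 & $-0.54$ & 0 & 4.3\\
1 & $0.8\,\mathbf n$ & $-0.8\,\mathbf n$ & 0 & 1.47 & 0 & 0.3\\
3 & $0.8\,\mathbf n$ & 0 & 12.50 & 2.28 & 0 & 3.0\\
3 & $0.8\,(\mathbf n+\bm\ell)/\sqrt2$ & 0 & 6.25 & 1.14 & $-0.30$ & 1.4
\end{tabular}
\caption{\label{sizes}Values of our formulas at $r=12M$. In these cases $V_{\rm spin}=0$ initially, so the standard prescription has $e_{\rm std}=2|\delta|$ through 3.5PN order. No evolution was performed to obtain these numbers.}
\end{table}

Table~\ref{sizes} shows the size of the corrections at a typical starting separation. In three of the four cases $e_{\rm std}$ exceeds the target of $10^{-3}$ set in~\cite{Ciarfella}. In the second row the in-plane spins cancel, as in configurations with large recoil. There the known 2PN oscillation is absent, and the whole correction comes from the new 3PN term.

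\section{Discussion}
\label{discussion}

We have derived momentum parameters for non-eccentric binaries with arbitrary masses and spins through 3.5PN order. They are given by Eqs.~(\ref{momenta})--(\ref{c7}) as short additions to the formulas now in use, and the spins can be prescribed directly at the starting separation. In the PN dynamics they lower the eccentricity of generic precessing binaries from order $M^2/r^2$ to order $M^4/r^4$. The corrected separation~(\ref{rtilde}) lowers the floor of the measure $e_r$ of~\cite{TM} by the same two orders.

The bounds are asymptotic in $M/r$, and they do not cover the step from ADMTT variables to puncture data. Puncture data are conformally flat, and their initial relaxation changes the orbit by an amount that we have not computed. This change may exceed our 3PN and 3.5PN terms, so we do not claim Eq.~(\ref{new}) for a numerical relativity run. Likewise, the higher order terms of $\tilde r$ refer to ADMTT coordinates, and they need not carry over to the evolved moving puncture gauge. What we have removed is an error of the PN prescription itself, which is present before any of these effects enter.

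The leading correction can be tested in a simple way. By Eq.~(\ref{old}), rotating both spins about $\bm\ell$ at fixed separation should modulate the eccentricity of standard data with a known amplitude and phase. Any eccentricity that remains after the correction can be treated with the iterations of~\cite{TM,Purrer,Ramos}, starting from Eq.~(\ref{momenta}).

\end{document}
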